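\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\N}{\mathrm N}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{On the equivalence, the autotopism groups and the number of twisted cyclic semifields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santonastaso and Zhou classified the cyclic semifields, and the related maximum rank distance (MRD) codes, arising from a fixed skew polynomial ring. These are the untwisted members of a larger family, in which the two extreme coefficients of a skew polynomial satisfy an additive relation. We determine all equivalences and automorphisms in this larger family, for every matrix size and every defining polynomial of degree at least two. In this range, this solves the equivalence problem for Sheekey's twisted cyclic semifields and codes. We also show that, for infinitely many powers $M$ of each odd prime, there are at least $M^{2-o(1)}$ pairwise non-isotopic semifields of order $M$. The best previous bound was sublinear.
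\end{abstract}

\maketitle

\section{Introduction}

A finite semifield is a finite division algebra whose multiplication need not be associative. Its left multiplications form an additive MRD code, and isotopy of semifields translates into equivalence of codes. For any family of semifields one asks which members are isotopic, and what their autotopism groups are. For the cyclic semifields of Petit \cite{Pet} and of Jha and Johnson \cite{JJ}, these questions go back to Sandler \cite{San}. After the work in \cite{Dem,LS}, Santonastaso and Zhou \cite{SZ} answered them for the semifields and codes coming from one fixed skew polynomial ring.

The codes of \cite{SZ} belong to the following family. Let $\K=\F_{q^n}$, let $\sigma$ generate $\mathrm{Gal}(\K/\F_q)$, and write $\N=\N_{\K/\F_q}$. Put $R=\K[X;\sigma]$, let $F\in\F_q[Y]$ be monic and irreducible of degree $s\ge2$, and let $x$ be the class of $X$ in
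\[
R_F=R/RF(X^n)\cong M_n(\F_{q^s}).
\]
For $1\le k\le n-1$, put $d=sk$ and $\kappa=(-1)^{d(n-1)}F(0)^k$. Call an additive subgroup $U$ of $\K\times\K$ \textbf{admissible} if $|U|=q^n$ and $\N(a)\ne\kappa\N(b)$ for all nonzero $(a,b)\in U$. For such $U$, define
\[
\cS_k(\sigma,F,U)=\Bigl\{\sum_{i=0}^{d}a_ix^i:\ a_i\in\K,\ (a_0,a_d)\in U\Bigr\}.
\]
By \cite[Theorem 6]{She}, this is an MRD code of minimum distance $n-k+1$. The family contains:
\begin{itemize}
\item the codes of \cite{SZ}, for $U=\K\times0$;
\item Sheekey's codes \cite{She}, for $U=\{(a,\eta\rho(a)):a\in\K\}$ with $\rho\in\Aut(\K)$;
\item the codes of \cite{LSS} and \cite{LMSV}, for $U=\K_0\times\gamma\K_0$ with $[\K:\K_0]=2$;
\item the lifted semifields of K\"olsch, Santonastaso and Zhou \cite{KSZ}, for $n=2$.
\end{itemize}
General subspaces $U$ also appear in \cite{Pum2}. The equivalence problem for Sheekey's codes was raised in \cite[Remark 11]{She}. For the twisted members, the results known to us are partial: they separate particular subfamilies by nuclei and other invariants \cite{GLNS,KSZ,LMSV}.

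A related problem is Kantor's conjecture \cite{Kan} that the number of isotopy classes of semifields of order $M$ is not polynomially bounded. It holds in even characteristic \cite{KW}. In odd characteristic the best known lower bound is sublinear in $M$; see \cite{GK} and the introduction of \cite{KSZ}.

\subsection{Our contribution}
We obtain the following results.
\begin{enumerate}
\item[(I)] We find all equivalences between the codes $\cS_k(\sigma,F,U)$, allowing $q$, $\sigma$, $F$ and $U$ to vary. For $(n,s)\ne(2,2)$, they come from substitutions $x\mapsto\delta x^{\pm1}$ (Theorem \ref{thm:main}). The case $n=s=2$ has a different answer (Theorem \ref{thm:22}).
\item[(II)] We find the automorphism groups of all these codes, and hence the autotopism groups of the semifields. For Sheekey's codes, the classification and the group orders are given by explicit norm conditions (Corollary \ref{cor:sheekey}).
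\item[(III)] For $M=q_0^{2\cdot3^j}$, with $q_0\ge25$ a fixed odd prime power that is not prime, we construct at least a constant times $M^2/(\log M)^3$ pairwise non-isotopic semifields of order $M$ (Theorem \ref{thm:count}).
\end{enumerate}

The proof in \cite{SZ} starts by recovering $\K$ as an idealiser of the code. For twisted codes the idealisers can be as small as the prime field, so this step is unavailable. We use the determinant when $k=1$, and the growth of product spaces when $k\ge2$. The idea of recognising $x$ from the dimension of $\C+x\C$ is due to \cite[Section 4]{SZ}. Lemma \ref{lem:vosper} is modelled on the linear Vosper theorem of \cite{BSZ}.

Like \cite{SZ}, we do not treat $s=1$; for twisted Gabidulin codes see \cite{LTZ}. The bound in (III) is polynomial, so Kantor's conjecture remains open in odd characteristic.

\subsection{Organization of this paper}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:struct} contains the structural lemmas. Equivalence is treated in Section \ref{sec:equiv}, automorphisms in Section \ref{sec:aut}, and enumeration in Section \ref{sec:count}.

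\section{Preliminaries on semifields and skew polynomial rings}\label{sec:prelim}

\subsection{Semifields and rank-metric codes}
Let $A$ and $A'$ be rings isomorphic to $M_n(\E)$, where $\E$ is a finite field of characteristic $p$. An \textbf{equivalence} from $\C\subseteq A$ to $\C'\subseteq A'$ is a map $a\mapsto\psi(a)h$ carrying $\C$ onto $\C'$, where $\psi:A\to A'$ is a ring isomorphism and $h$ is a unit. By Skolem--Noether, in matrix terms these are the maps $a\mapsto ga^\rho h$ with $\rho\in\Aut(\E)$. As in \cite{SZ}, $\Aut(\C)$ is the group of triples $(g,h,\rho)$ preserving $\C$. It is an extension of the group of self-equivalences of $\C$ by $\E^\times$.

A \textbf{spread set} is an additive subgroup $\C\subseteq A$ of order $|\E|^n$ whose nonzero elements are units. It defines a semifield up to isotopy. The right nucleus of this semifield is the centraliser of $\C b^{-1}$ in $\mathrm{End}_{\F_p}(\E^n)$, for any nonzero $b\in\C$. For semifields with right nucleus exactly $\E$, isotopy is the same as equivalence of spread sets, and $\Aut(\C)$ is the autotopism group; see \cite[Theorem 7]{LP} and \cite[Section 2]{SZ}.

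\subsection{Skew polynomial rings}
Throughout, $n,s\ge2$, $m=ns$ and $q=p^r$. Put $A=R_F$ and $u=x^n$, so that $A$ has centre $\E=\F_q(u)$. A product of subspaces means the additive span of the products. Unless stated otherwise, $\dim$ is the dimension as a right $\K$-space. Write
\[
P[i,j]=\K x^i+\dots+\K x^j,\qquad P_j=P[0,j].
\]
We use four facts.

\smallskip\noindent(F1) Any $m$ consecutive powers of $x$ form a basis of $A$. Hence, for $0\le i\le j\le m-2$, each of $P_ib\subseteq P_j$ and $bP_i\subseteq P_j$ implies $b\in P_{j-i}$. Indeed, otherwise one of $b,xb,\dots,x^ib$ (or $b,bx,\dots,bx^i$) has degree greater than $j$. In particular, both idealisers of $P_j$ equal $\K$.

\smallskip\noindent(F2) Let $Z=\K[u]\cong\K\otimes_{\F_q}\E$. Then $A=\bigoplus_{t\in\mathbb Z/n}A_t$, where
\[
A_t=Zx^t=\{a:a\alpha=\sigma^t(\alpha)a\text{ for all }\alpha\in\K\}.
\]
Elements of $A_t$ are \textbf{homogeneous of type} $t$. A unit normalising $\K$ is homogeneous. By the independence of the maps $\sigma^t$, a $\K$-sub-bimodule of $A$ contains the homogeneous components of its elements.

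\smallskip\noindent(F3) Over a field containing $\K$ and $\E$, we may represent $\alpha\in\K$ by $\diag(\sigma^i(\alpha))_{i\in\mathbb Z/n}$, and $x$ by the monomial matrix with entries $1,\dots,1,u$ in the positions $(i,i+1)$. So $\tr(\alpha x^j)=\Tr_{\K/\F_q}(\alpha)u^{j/n}$ if $n\mid j$, and $\tr(\alpha x^j)=0$ otherwise.

\smallskip\noindent(F4) For $a\in R$ of degree $j$, there is $a^\#\in R$ of degree $(n-1)j$ such that
\[
a^\#a=\N(a_0)+\dots+(-1)^{j(n-1)}\N(a_j)X^{nj}\in\F_q[X^n].
\]
This is the reduced norm of $a$, and its image in $A$ is $\det a$; see \cite[Chapter 1]{Jac} and \cite[Section 2]{CLB}. If $a$ is a unit of $A$, the image of $a^\#$ is $\adj a=\det(a)a^{-1}$.

\subsection{Twisted cyclic semifields and related MRD codes}
A \textbf{frame} of a matrix algebra is the image of $(\K,x)$ under a ring isomorphism from some $R_F$. A code $\C=\cS_k(\sigma,F,U)$ satisfies $D\subseteq\C\subseteq P_d$, where $D=P[1,d-1]$ is its \textbf{core}. We call $U$ \textbf{degenerate} if it is $\K\times0$ or $0\times\K$. Then $\C$ is $P_{d-1}$ or $P_{d-1}x$, respectively.

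Let $k=1$, and let $H$ be the $\F_q$-hyperplane $\langle u,\dots,u^{s-1}\rangle$ of $\E$. Since $u^s\equiv-F(0)\pmod H$, (F4) gives
\begin{equation}\label{eq:det}
\det a\equiv\N(a_0)-\kappa\N(a_s)\pmod H\qquad(a\in P_s).
\end{equation}

\begin{lemma}
The semifield with spread set $\C=\cS_1(\sigma,F,U)$ has right nucleus $\E$.
\end{lemma}
\begin{proof}
It suffices to show that $\C x^{-1}$ generates the ring $A$. It contains $\K$, and it contains $x$ if $s\ge3$. For $s=2$ it contains some $w=ax^{-1}+bx\ne0$. If $n\ge3$, the generated ring contains $x$ or $x^{-1}$ by (F2). If $n=2$, then $w^2=-\det w\in\E\setminus\F_q$ by \eqref{eq:det}, so the generated ring contains $Z+Zw=A$.
\end{proof}

So, for $k=1$, all results below are also results on isotopy and autotopisms.

\section{Structural results on $R_F$ and $\cS_k(\sigma,F,U)$}\label{sec:struct}

The first lemma extends computations of \cite{GLNS} to arbitrary $U$. Orthogonality refers to the form $\Tr_{\E/\F_p}\tr(ab)$.

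\begin{lemma}\label{lem:dual}
Let $\C=\cS_k(\sigma,F,U)$.
\begin{enumerate}
\item[(a)] In the opposite ring $A^{\rm op}$, the pair $(\K,x)$ is a frame and $\C$ is a code of the family.
\item[(b)] $\C^\perp=\omega\,\cS_{n-k}(\sigma,F,U^*)$ for some $\omega\in\E^\times$ and some admissible $U^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The parameters become $\sigma^{-1}$, $F$ and $\{(a,\sigma^{-d}(b)):(a,b)\in U\}$.

(b) Let $\varepsilon(a)$ be the coefficient of $1$ in the basis $1,\dots,x^{m-1}$. By (F3), $\Tr_{\K/\F_p}\varepsilon(a)=\Tr_{\E/\F_p}(\omega\tr a)$ for a fixed $\omega\in\E^\times$. For $a\in P_d$ and $b\in P_{m-d}$,
\[
\varepsilon(ab)=a_0b_0-F(0)a_d\sigma^d(b_{m-d}).
\]
The absolute trace of this expression is a perfect pairing on $\K^2\times\K^2$. Let $U^*$ be the annihilator of $U$. The stated formula follows by comparing cardinalities.

The constant $\kappa^*$ attached to $n-k$ satisfies $\kappa\kappa^*=F(0)^n$. Suppose that $0\ne(b,b')\in U^*$ and $\N(b)=\kappa^*\N(b')$. Then $c=F(0)\sigma^d(b')/b$ has norm $\kappa$, so $\{(ca,a):a\in\K\}$ is a complement of $U$. But $(b,b')$ also annihilates this complement, a contradiction.
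\end{proof}

\begin{lemma}\label{lem:vosper}
Let $B\subseteq A$ be a right $\K$-subspace of dimension $t+1$ containing a unit.
\begin{enumerate}
\item[(a)] $\dim BP_{i+1}>\dim BP_i$, unless $BP_i=A$.
\item[(b)] If $\dim BP_1=t+2$ and $B$ contains no nonzero right ideal, then $B=gP_t$ for a unit $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $BP_{i+1}=BP_i$, this space is a right ideal containing a unit.

(b) Put $B_{-1}=BP_1$, $B_0=B$ and $B_{i+1}=B_i\cap B_ix^{-1}$ for $i\ge0$. Then $B_i+B_ix\subseteq B_{i-1}$, so
\[
\dim B_i-\dim B_{i+1}=\dim(B_i+B_ix)-\dim B_i\le\dim B_{i-1}-\dim B_i.
\]
By induction these differences are at most $1$. If $B_i\ne0$, then $B_i$ is not a right ideal, so the left side equals $1$ and $B_{i-1}=B_iP_1$. Hence $B_t=g\K$ and $B=gP_t$. As $B$ contains a unit, $g$ is a unit.
\end{proof}

Objects attached to a second frame $(\K',x')$ of $A$ carry a prime. Two frames \textbf{agree} if $\K'=\K$ and $\K x'$ is $\K x$ or $\K x^{-1}$.

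\begin{lemma}\label{lem:prog}
If $q=q'$ and $P_j=P'_jh$ for a unit $h$ and some $1\le j\le m-3$, then the frames agree.
\end{lemma}
\begin{proof}
Comparing left idealisers gives $\K'=\K$. Let $B=\K+x'\K$. Then $BP_j=P'_{j+1}h$ has dimension $j+2<m$, so $\dim BP_1=3$ by Lemma \ref{lem:vosper}(a). Nonzero right ideals have dimension at least $s\ge2$, so $B$ contains none. Thus $B=gP_1$.

Since $\K B=B$, (F1) shows that $g$ normalises $\K$. Since $1\in B$, we have $g^{-1}\in P_1$. Being homogeneous, $g^{-1}$ lies in $\K$ or $\K x$. So $B=\K+\K x^{\pm1}$. Now compare the components of nonzero type.
\end{proof}

\section{Equivalence}\label{sec:equiv}

Since $\cS_k(\sigma,F,0\times\K)=\cS_k(\sigma,F,\K\times0)x$, nothing is lost by excluding $U=0\times\K$. There are two further sources of equivalences.

For $\tau\in\Aut(\K)$ and $\delta,\lambda\in\K^\times$, put $c=\N(\delta)$ and $\delta_d=\delta\sigma(\delta)\cdots\sigma^{d-1}(\delta)$. The \textbf{substitution}
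\[
\sum_i a_ix^i\longmapsto\lambda\sum_i\tau(a_i)(\delta x)^i
\]
is an equivalence from $\cS_k(\sigma,F,U)$ to $\cS_k(\sigma,G,V)$, where
\begin{equation}\label{eq:subst}
G(Y)=c^{-s}F^\tau(cY),\qquad V=\{(\lambda\tau(a),\lambda\delta_d\tau(b)):(a,b)\in U\}.
\end{equation}

Next, let $\widehat F(Y)=F(0)^{-1}Y^sF(Y^{-1})$. For nondegenerate $U$, put $\widehat U=\{(b,a):(a,b)\in U\}$ and $d_U=d$. For $U=\K\times0$, put $\widehat U=U$ and $d_U=d-1$. The \textbf{reversal}
\[
\sum_i a_ix^i\longmapsto\sum_i a_ix^{d_U-i}
\]
is an equivalence from $\cS_k(\sigma,F,U)$ to $\cS_k(\sigma^{-1},\widehat F,\widehat U)$. Applying it twice gives the identity.

\begin{theorem}\label{thm:main}
Let $\C=\cS_k(\sigma,F,U)$ and $\C'=\cS_{k'}(\sigma',F',U')$ be codes in $M_n(\E)$, with base fields $\F_q$ and $\F_{q'}$. If they are equivalent, then $q=q'$ and $k=k'$.

Assume that $q=q'$, $k=k'$, $(n,s)\ne(2,2)$ and $U,U'\ne0\times\K$. Then every equivalence from $\C$ to $\C'$ is, in exactly one way, either a substitution or a substitution followed by the reversal. In particular, $\C$ and $\C'$ are equivalent if and only if
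\[
(\sigma,G,V)\in\bigl\{(\sigma',F',U'),\ (\sigma'^{-1},\widehat{F'},\widehat{U'})\bigr\}
\]
for some $\tau,\delta,\lambda$, with $G$ and $V$ as in \eqref{eq:subst}.
\end{theorem}

An equivalence transports the frame of one code into the algebra of the other. The main step is therefore the following.

\begin{proposition}\label{prop:frames}
Let $\C$ and $\C'$ be codes of the family in two frames of $A$, and let $\C=\C'h$ for a unit $h$. Then $k=k'$ and $q=q'$. If $(n,s)\ne(2,2)$, the frames agree.
\end{proposition}

The hypothesis is symmetric in the two codes, and $|\C|=|\E|^{nk}$ gives $k=k'$. We have $\C^\perp=h^{-1}\C'^\perp$. By Lemma \ref{lem:dual}, the case $k>n/2$ follows from the case $n-k$ in $A^{\rm op}$. So in Sections \ref{ss:q}--\ref{ss:k2} we assume $k\le n/2$, that is, $2d\le m$. We put $\widetilde D=D'h\subseteq\C$.

\subsection{The base field}\label{ss:q}

\begin{lemma}
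We have $q=q'$.
\end{lemma}
\begin{proof}
Let $\LL=\F_q\F_{q'}\subseteq\E$ and $b=[\LL:\F_q]$. By symmetry it suffices to rule out $b\ge2$.

Let $W$ be the largest $\LL$-subspace of $P_d$. It contains the $\F_{q'}$-space $\widetilde D$. Put $\E_{\le e}=\langle1,\dots,u^e\rangle_{\F_q}$ and $e_t=\lfloor(d-t)/n\rfloor$. Then
\[
P_d=\bigoplus_{t=0}^{n-1}(\K\otimes\E_{\le e_t})x^t,\qquad W=\bigoplus_{t=0}^{n-1}(\K\otimes W_t)x^t,
\]
where $W_t$ is the largest $\LL$-subspace of $\E_{\le e_t}$. If $0\ne w\in W_t$, then $\E=\sum_{i<s/b}\LL wu^i\subseteq\E_{\le e_t+s/b-1}$, so $e_t\ge s-s/b$. Since $d/n\le s/2$, this forces $b=2$, $t=0$ and $k=n/2$.

Thus $\widetilde D=P'_{d'-2}\,x'h$ lies in the commutative algebra $Z$. So does $P'_{d'-2}$, whence $d'=2$. This gives $s'=2$, $k=1$ and $n=2$. If $\LL=\E$, then $s=2$ and $q=q'$, contrary to $b=2$. Hence $\LL=\F_{q'}$ and $s=4$. Now $W_0\subseteq\E_{\le2}$, so $W_0=\LL w$ and $|W|=q^4=|\widetilde D|$. Therefore $\K'x'h=\widetilde D=(\K\otimes\LL)w$. This is impossible, because $\K\otimes\LL\cong\LL\times\LL$ has zero divisors.
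\end{proof}

\subsection{The case $k=1$}

\begin{proposition}\label{prop:core}
Let $k=1$ and $\widetilde D\ne D$. If $(n,s)\ne(2,2)$, then $U$ and $U'$ are degenerate. If $n=s=2$, then $\widetilde D=\{a+bx^2:(a,b)\in U\}$.
\end{proposition}
\begin{proof}
By \eqref{eq:det}, $D=\{a\in\C:\det a\in H\}$, and $\det$ modulo $H$ is constant on the cosets of $D$ in $\C$. For $0\ne a\in\C$ and $y\in D$, (F4) gives $\adj(a)y\in P[1,m-1]$, so $\tr(\adj(a)y)\in H$. The same three statements hold for $\widetilde D$ and $\widetilde H=\det(h)H'$. In particular, $\widetilde H\ne H$.

Let $\Omega$ be the $\F_q$-span of the adjugates of the nonzero elements of $D$. It is a $\K$-bimodule, since $\adj(\alpha a\beta)=\N(\alpha\beta)\beta^{-1}\adj(a)\alpha^{-1}$. It contains $\adj x=\pm x^{n-1}$ and, for $1\le i\le s-2$,
\[
\adj\bigl((1-x)x^i\bigr)=\pm x^{(n-1)i}(1+x+\dots+x^{n-1}).
\]
By (F2), $\Omega\supseteq\K x^j$ for all $j\in J=\{n-1,\dots,(n-1)(s-1)\}$.

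Let $\ell:\E\to\F_q$ be linear with kernel $\widetilde H$. Put $\theta_i=\ell(u^{i/n})$ if $n\mid i$, and $\theta_i=0$ otherwise. For $y=\sum y_lx^l\in\widetilde D$, $\alpha\in\K$ and $j\in J$, we have $\ell(\tr(\alpha yx^j))=\ell(\tr(x^j\alpha y))=0$. By (F3), this means
\begin{equation}\label{eq:hankel}
\sum_{l=0}^s\theta_{j+l}\,y_l=0\qquad(j\in J).
\end{equation}
Consider the Hankel matrix $\Theta=(\theta_{j+l})_{j\in J,\,1\le l\le s-1}$, with entries $\theta_n,\dots,\theta_{n(s-1)}$. It is nonzero because $\widetilde H\ne H$. Its kernel over $\K$ contains $D\cap\widetilde D$, which has index at most $|\C/\widetilde D|=q^n$ in $D$. So $\Theta$ has rank one, the index is $q^n$, and $\C=D+\widetilde D$. Thus $U=\{(y_0,y_s):y\in\widetilde D\}$.

\smallskip\noindent\textbf{Case 1: $s\ge3$.}
Here $\Theta$ has at least two rows and two columns. Its adjacent $2\times2$ minors give $\theta_i^2=\theta_{i-1}\theta_{i+1}$ for $n<i<n(s-1)$. As $\theta_{i\pm1}=0$ whenever $n\mid i$, all these $\theta_i$ vanish. So exactly one of the corner entries $\theta_n,\theta_{n(s-1)}$ is nonzero. If it is $\theta_n$, then \eqref{eq:hankel} with $j=n$ reads $y_0=0$, since $n+s<ns$. Otherwise \eqref{eq:hankel} with $j=n(s-1)-s$ reads $y_s=0$. Hence $U$ is degenerate, and so is $U'$ by symmetry.

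\smallskip\noindent\textbf{Case 2: $s=2$.}
Now \eqref{eq:hankel} reads $y_1=0$, so $\widetilde D=\{a+bx^2:(a,b)\in U\}$. Assume $n\ge3$. For $y=a+bx^2\in\widetilde D$ and $\alpha\in\K$,
\[
\det(\alpha x+y)-\det(\alpha x)-\det y\in H\cap\widetilde H=0.
\]
So $w=ax^{-1}+bx$ satisfies $\det(\alpha+w)=\N(\alpha)+\det w$ for all $\alpha\in\K$.

In the representation (F3), $\det(\alpha+w)$ is the sum over $I\subseteq\mathbb Z/n$ of $\prod_{i\notin I}\sigma^i(\alpha)$ times the principal $I$-minor of $w$. These products are distinct monomials in $\alpha$ of degree less than $q^n$, so they are linearly independent as functions on $\K$. The minor for $I=\{0,1\}$ therefore vanishes, and it equals $-b\sigma(a)$. Hence the group $U$ lies in the union of $\K\times0$ and $0\times\K$, and so equals one of them. The same holds for $U'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frames} for $k=1$]
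Let $(n,s)\ne(2,2)$. If $U$ and $U'$ are degenerate, apply Lemma \ref{lem:prog} with $j=s-1$. Otherwise $\widetilde D=D$, and for $s\ge3$ we apply that lemma with $j=s-2$.

If $s=2$, then $n\ge3$ and $\K'x'h=\K x$. So $\K'=\K$ and $\C x^{-1}=\C'x'^{-1}\gamma$ for some $\gamma\in\K^\times$. The $\K$-bimodule generated by $\C x^{-1}$ is the sum of $\K$ and one or both of $\K x^{\pm1}$. The same description holds with $x'$. Comparing components of nonzero type shows that the frames agree.
\end{proof}

\subsection{The case $2\le k\le n/2$}\label{ss:k2}
Here $n\ge4$, $d\ge4$ and $m\ge d+4$.

\begin{lemma}\label{lem:K}
We have $\K'=\K$, and $h$ is homogeneous.
\end{lemma}
\begin{proof}
Let $B=\K'\K$. Since $BP_{d-2}x=\K'D\subseteq P'_dh$, we have $\dim BP_{d-2}\le d+1<m$. Lemma \ref{lem:vosper}(a) gives
\[
\dim B\le3,\qquad\dim BP_1\le4,\qquad\dim BP_2\le5.
\]
By symmetry, $|\K\K'|\le q^{3n}$.

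The largest right ideal inside $BP_1$ is stable under left multiplication by $\K'$. It consists of the matrices with image in a $\K'$-stable subspace $S\subseteq\E^n$. If $S\ne0$, it has $|S|^n\ge q^{4n}$ elements. It then equals $BP_1$ and contains $1$, which is absurd. So $S=0$.

Suppose $\K'\ne\K$, so that $\dim B\ge2$. Apply Lemma \ref{lem:vosper}(b) to $B$ if $\dim BP_1=3$, and to $BP_1$ if $\dim BP_1=4$. We get $BP_1=f^{-1}P_{v+1}$, with $f$ a unit and $v\in\{1,2\}$. Left idealisers give $\K'=f^{-1}\K f$, and hence $\K fP_1=P_{v+1}$. By (F1), $f\in P_v$, and its coefficients $f_0$ and $f_v$ are nonzero.

If $v=1$, write $f=f_0(1-\gamma x)$. Then
\[
f^{-1}=(1-\N(\gamma)u)^{-1}\bigl(1+\gamma x+\dots+(\gamma x)^{n-1}\bigr)f_0^{-1}
\]
has $n\ge4$ nonzero homogeneous components. So $|\K\K'|=|\K f^{-1}\K|\ge q^{4n}$, a contradiction.

If $v=2$, then $\K'D=f^{-1}P_dx$ has the same size as $P'_dh$, so it equals $P'_dh$ and contains $\C$. Hence $fa\in P[1,d+1]$ for every $a\in\C$. As $d+2<m$, the coefficients of $1$ and $x^{d+2}$ give $a_0=a_d=0$. So $U=0$, a contradiction.

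Thus $\K'=\K$. Applying this in $A^{\rm op}$ to $\C=h(h^{-1}\C'h)$ gives $h^{-1}\K h=\K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:frames} for $2\le k\le n/2$]
By Lemma \ref{lem:K}, $\K\C\K=(\K\C'\K)h$. This space is $P_d$ or $\C$. In the first case $P_d=P'_dh$, and Lemma \ref{lem:prog} applies. It also applies if $U$ and $U'$ are both degenerate.

By symmetry, we may now assume that $\C$ and $\C'$ are $\K$-bimodules and $U=\K(1,\eta)$ with $\eta\ne0$. By (F2), $d=ne$ for an integer $e$, and $2e\le s$. Put $Z_e=\sum_{i<e}\K u^i$ and $\C_t=\C\cap A_t$. Then
\[
\C_t=Z_ex^t\quad(1\le t\le n-1),\qquad\C_0=\Bigl\{\sum_{i=0}^ez_iu^i:z_i\in\K,\ z_e=\eta z_0\Bigr\}.
\]
Let $x'$ have type $t'$, a unit modulo $n$, and let $h$ have type $t_0$. The second frame gives $\C_{t_0+it'}=Z'_ex'^ih$ for $1\le i\le n-1$. Therefore
\begin{equation}\label{eq:shift}
x'\C_t=\C_{t+t'}\qquad\text{for }t\not\equiv t_0,\ t_0-t'\pmod n.
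\end{equation}

\smallskip\noindent\textbf{Case 1: some $t$ in \eqref{eq:shift} has $t\not\equiv0$ and $t+t'\not\equiv0$.}
Choose representatives $t$ and $t_1\equiv t+t'$ in $\{1,\dots,n-1\}$, and write $x'=zx^{t_1-t}$ with $z\in Z$. Then $zZ_e=Z_e$. Since $2e-2<s$, comparing degrees in $u$ gives $z\in\K$. Let $j=|t_1-t|$, so that $1\le j<d$. The space $\C+x^j\C$ contains $P[1,d+j-1]$, hence also $1$ and $x^{d+j}$. So its dimension is $d+j+1$. On the other hand, it has the same size as $\C+x'\C\subseteq P'_{d+1}h$. Hence $j=1$, and the frames agree.

\smallskip\noindent\textbf{Case 2: there is no such $t$.}
Then $t_0,t_0-t',0,-t'$ exhaust $\mathbb Z/n$. So $n=4$, $k=2$, $s=2e$, and \eqref{eq:shift} holds for $t=0$ and $t=-t'$. Let $\xi$ be the one of $x'^{\pm1}$ that has type $1$. Then $\xi\C_3=\C_0$ and $\xi\C_0=\C_1$. Writing $\xi=zx^{-3}$, we get $\C_0=zZ_e$.

If $e\ge2$, then $zu^{e-1}\in\C_0$ has degree at most $2e-1<s$ and no constant term. So its degree is less than $e$. This forces $z\in\K$ and $1\in\C_0$, contrary to $\eta\ne0$.

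If $e=1$, then $z\in\K(1+\eta u)$, and $\xi\C_0=\C_1$ gives $(1+\eta u)(1+\sigma(\eta)u)\in\K u$. Reducing modulo the quadratic $F$ gives $F(0)\eta\sigma(\eta)=1$. Hence $\kappa\N(\eta)=F(0)^2\N(\eta)=1$, contrary to admissibility. So Case 2 does not occur.
\end{proof}

\subsection{Conclusion of the proof}
We return to arbitrary $1\le k\le n-1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $a\mapsto\psi(a)h$ be an equivalence. Proposition \ref{prop:frames} gives the first assertion. For $(n,s)\ne(2,2)$, it also shows that $\psi$ restricts to some $\tau\in\Aut(\K)$ and that $\psi(x)=\delta x'^{\pm1}$. The sign is unique, since $x'^2\notin\K$. After composing with the reversal if necessary, we may assume that $\psi$ is a substitution. Then $\psi(\C)$ and $\C'=\psi(\C)h$ are codes in the same frame, which we denote by $(\K,x)$.

From $Dh\subseteq P_d$ and (F1) we get $h\in P[-1,1]$. Likewise $h^{-1}\in P[-1,1]$. As $m\ge5$, the identity $hh^{-1}=1$ already holds in the skew Laurent polynomial ring. So $h\in\K x^j$ with $|j|\le1$. If $j=1$, the elements of $\psi(\C)h\subseteq P_d$ have no constant term, so $U'=0\times\K$. Similarly, $j=-1$ gives $U=0\times\K$. Hence $h=\lambda\in\K^\times$, and $a\mapsto\lambda\,(\lambda^{-1}\psi(a)\lambda)$ is a substitution. Its parameters are determined by the images of $\K$ and $x$.
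\end{proof}

\section{The full automorphism group and the autotopism group}\label{sec:aut}

Substitutions compose as in $(\K^\times\times\K^\times)\rtimes\Aut(\K)$, and $\sigma=\sigma^{-1}$ only when $n=2$. So Theorem \ref{thm:main} gives the following.

\begin{theorem}\label{thm:aut}
Let $(n,s)\ne(2,2)$, $U\ne0\times\K$ and $\C=\cS_k(\sigma,F,U)$. Let $\cG^+$ be the subgroup of $(\K^\times\times\K^\times)\rtimes\Aut(\K)$ on which \eqref{eq:subst} gives $(G,V)=(F,U)$. There is an exact sequence
\[
1\longrightarrow\E^\times\longrightarrow\Aut(\C)\longrightarrow\cG\longrightarrow1.
\]
Here $\cG=\cG^+$, unless $n=2$ and some substitution gives $(G,V)=(\widehat F,\widehat U)$, in which case $[\cG:\cG^+]=2$. In particular, $\Aut(\C)$ is solvable.
\end{theorem}

We now specialise to Sheekey's codes, where $U=\{(a,\eta\rho(a))\}$. Let $\eta\ne0$, and put $g=\gcd(n,d)$ and $\LL=\F_{q^g}\cap\mathrm{Fix}(\rho)$. The reversal of $(\sigma,F,\eta,\rho)$ is $(\sigma^{-1},\widehat F,\rho^{-1}(\eta^{-1}),\rho^{-1})$. Say that $(c,\tau)\in\F_q^\times\times\Aut(\K)$ \textbf{carries} $(\sigma,F,\eta,\rho)$ to $(\sigma',F',\eta',\rho')$ if $\sigma'=\sigma$, $\rho'=\rho$, and
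\[
F'(Y)=c^{-s}F^\tau(cY),\qquad
\N_{\K/\LL}(\eta')=\tau\bigl(\N_{\K/\LL}(\eta)\bigr)\,\N_{\F_{q^g}/\LL}(c)^{d/g}.
\]

\begin{corollary}\label{cor:sheekey}
Let $(n,s)\ne(2,2)$, and consider Sheekey's codes with given $q,n,s,k$. A code with $\eta\ne0$ is never equivalent to one with $\eta=0$. Two codes with nonzero twists are equivalent if and only if some pair $(c,\tau)$ carries the first quadruple to the second or to its reversal. For $\eta\ne0$,
\[
|\Aut(\C)|=(t^++t^-)\,\frac{(q^s-1)(q^n-1)(|\LL|-1)}{q-1},
\]
where $t^+$ and $t^-$ count the pairs carrying the quadruple to itself and to its reversal, respectively.
\end{corollary}
\begin{proof}
Substitutions and the reversal preserve degeneracy. By \eqref{eq:subst}, a substitution preserves $\rho$ and replaces $\eta$ by $\tau(\eta)\,\lambda\rho(\lambda)^{-1}\delta_d$. Fix $c=\N(\delta)$. By Hilbert's Theorem 90, $\delta$ may still be multiplied by any $\sigma(\gamma)/\gamma$, which multiplies $\delta_d$ by $\sigma^d(\gamma)/\gamma$. The elements $\lambda\rho(\lambda)^{-1}\sigma^d(\gamma)\gamma^{-1}$ form the group $(\K^\times)^{|\LL|-1}=\ker\N_{\K/\LL}$. Moreover, $\N_{\K/\F_{q^g}}(\delta_d)=c^{d/g}$. This gives the criterion.

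For fixed $(c,\tau)$, the $(q^n-1)^2/(q-1)$ pairs $(\lambda,\delta)$ are distributed evenly over $(q^n-1)/(|\LL|-1)$ values of the new twist. This gives the order.
\end{proof}

\begin{remark}
The subgroup $\K_0\times\gamma\K_0$ meets both axes nontrivially, and equivalences preserve this property. So, for $s\ge2$ and $(n,s)\ne(2,2)$, no code of \cite{LSS} or \cite{LMSV} is equivalent to one of Sheekey's codes with $s\ge2$. This needs no condition such as $n\nmid sk$.
\end{remark}

It remains to treat $n=s=2$. Here $\E=\F_{q^2}$, and (F3) identifies $A$ with $M_2(\E)$, $\K$ with $\{\diag(\alpha,\alpha^q)\}$, and $A_1=\K x^{-1}+\K x$ with the antidiagonal matrices. By \eqref{eq:det}, for each $F$, the codes $\cS_1(\sigma,F,U)x^{-1}$ are exactly the sets
\[
\cT(W)=\left\{\begin{pmatrix}\alpha&y\\z&\alpha^q\end{pmatrix}:\alpha\in\E,\ (y,z)\in W\right\},
\]
where $W\le\E\times\E$ has order $q^2$ and $yz\notin\F_q$ for all nonzero $(y,z)\in W$. We identify $W$ with a subset of $A_1$. This is the lifting of Hiramine, Matsumoto and Oyama \cite{HMO}, whose planes were studied further in \cite{KanHMO}. The next theorem completes the classification and may overlap with that work.

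Let $\mathcal H$ be the group of maps $(y,z)\mapsto(\beta\tau(y),\gamma\tau(z))$ and $(y,z)\mapsto(\beta\tau(z),\gamma\tau(y))$, where $\tau\in\Aut(\E)$ and $\beta\gamma\in\F_q^\times$.

\begin{theorem}\label{thm:22}
The codes $\cT(W)$ and $\cT(W')$ are equivalent if and only if $W'\in\mathcal HW$. Moreover,
\[
|\Aut(\cT(W))|=\epsilon\,(q^2-1)(q+1)\,|\mathrm{Stab}_{\mathcal H}(W)|,
\]
where $\epsilon=2$ if $W=\K w$ for some $w$, and $\epsilon=1$ otherwise.
\end{theorem}
\begin{proof}
The equivalences preserving $\K$ are the maps $a\mapsto ga^\tau g^{-1}\lambda$ with $g$ monomial and $\lambda\in\K^\times$. Take $g=\diag(t,1)$, possibly times the transposition matrix, and $\lambda=\diag(\mu,\mu^q)$. The induced map on $A_1$ has $(\beta,\gamma)=(t\mu^q,t^{-1}\mu)$. So each element of $\mathcal H$ is induced exactly $q+1$ times.

Let $a\mapsto\psi(a)h$ be any equivalence from $\cT(W')$ to $\cT(W)$. By Proposition \ref{prop:core}, it maps $\K$ to $\K$ or to $W$. In the second case, $\psi(\K)=Wh^{-1}$ is a noncentral subfield of $A_0\cong\E\times\E$ of order $q^2$ containing $\F_q$. The only such subfield is $\K$, so $W=\K h$.

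Conversely, let $W=\K w$ with $w=(y,z)$. Right multiplication by $w^{-1}$ maps $\cT(W)$ to $\cT(\K w^{-1})$ and sends $W$ to $\K$. The element of $\mathcal H$ of the first kind with $\tau(\alpha)=\alpha^q$, $\beta=yz^q$ and $\gamma=zy^q$ maps $\K w^{-1}$ to $\K w$. So some self-equivalence of $\cT(W)$ sends $W$ to $\K$.

Hence the orbit of $\K$ under self-equivalences has size $\epsilon$, and any equivalence can be adjusted to preserve $\K$. Both claims follow.
\end{proof}

\section{Enumerative consequences}\label{sec:count}

\subsection{Cyclic and twisted cyclic semifields}
Let $\mu(q,s)$ be the number of orbits of the maps $F\mapsto c^{-s}F^\tau(cY)$ on the monic irreducible polynomials of degree $s$ over $\F_q$. It is evaluated in \cite{Pum1}. For $n\ge3$, it is the number of classes found in \cite{SZ}, where $\sigma$ is fixed.

\begin{corollary}
\begin{enumerate}
\item[(a)] For $n\ge3$, the cyclic semifields with parameters $q,n,s$ form exactly $\frac12\varphi(n)\mu(q,s)$ isotopy classes.
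\item[(b)] Sheekey's semifields of order $q^9$ form at least $q(q+1)(q-2)(q^2+q+1)/(9r)$ isotopy classes.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) There are $\varphi(n)$ generators $\sigma$, and by Theorem \ref{thm:main} the only identifications between them pair $\sigma$ with $\sigma^{-1}\ne\sigma$.

(b) Take $n=s=3$ and $\rho=\mathrm{id}$, and fix $\sigma$. There are $\frac13(q^3-q)(q-2)(q^2+q+1)$ admissible pairs $(F,\eta)$ with $\eta\ne0$. Since $\LL=\K$, Corollary \ref{cor:sheekey} shows that each class contains at most $3r(q-1)$ of them.
\end{proof}

\subsection{Semifields of odd order}
For $n=2$, relation \eqref{eq:det} uses little about the core, and we may vary the core as well as $U$. The resulting semifields need not belong to the family classified above.

\begin{theorem}\label{thm:count}
Let $q_0\ge25$ be a power of an odd prime $p$ with $q_0\ne p$, and let $M=q_0^{2\cdot3^j}$. There are at least
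\[
\frac{M^2}{q_0^{11}(\log_pM)^3}
\]
pairwise non-isotopic semifields of order $M$, each two-dimensional over its right nucleus.
\end{theorem}

Let $\E=\F_{q^s}$. An \textbf{abstract core} is an $\F_q$-subspace $D\subseteq M_2(\E)$ of dimension $2s-2$ whose nonzero elements are invertible and have determinants in a common $\F_q$-hyperplane $H$ of $\E$. Let $c_s(q)$ be the number of abstract cores. Let $T(q)$ be the number of spread sets in $M_2(\F_q)$ that are not $\F_q$-linear. The next lemma generalises the liftings of \cite{HMO,KSZ}.

\begin{lemma}\label{lem:lift}
$T(q^s)\ge c_s(q)\,T(q)$.
\end{lemma}
\begin{proof}
Given $D$, fix $H$ and a linear map $\ell:\E\to\F_q$ with kernel $H$. The quadratic form $\ell\circ\det$ on the $4s$-dimensional $\F_q$-space $M_2(\E)$ is nondegenerate. It is hyperbolic, since it vanishes on the matrices with zero first row. As $D$ is totally singular, $D^\perp/D$ is hyperbolic of dimension $4$. Fix an isometry between $D^\perp/D$ and $(M_2(\F_q),\det)$.

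Let $\C\subseteq D^\perp$ be the preimage of a spread set that is not $\F_q$-linear. Then $|\C|=q^{2s}$, and $\ell(\det a)\ne0$ for $a\in\C\setminus D$. So $\C$ is a spread set, it is not $\F_q$-linear, and $D=\{a\in\C:\det a\in H\}$.

Suppose that $\C$ also arises from $D'\ne D$. Then $H'\ne H$, and $\det$ maps $D\cap D'$ into the $(s-2)$-dimensional space $H\cap H'$ with no nontrivial zero. The Chevalley--Warning theorem gives $\dim_{\F_q}(D\cap D')\le2s-4$. Hence $\C=D+D'$ is $\F_q$-linear, a contradiction. So all the spread sets constructed are distinct.
\end{proof}

\begin{lemma}\label{lem:cores}
For odd $q\ge25$, we have $c_3(q)\ge q^{22}/9$.
\end{lemma}
\begin{proof}
Put $Q=q^3$ and fix a nonsquare $\nu\in\F_q$. Choose $\mu\in\E^\times$ and $z,z'\in\E\setminus\F_q$ such that $z'-z\in\F_q^\times$ and $zz'$ is a square in $\E$. Each of the $q^2-1$ nontrivial cosets of $\F_q$ in $\E$ contains at least $q(q-2)/2$ such ordered pairs $(z,z')$. The form
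\[
\phi=\mu\,(t_1^2-\nu t_2^2+zt_3^2-\nu z't_4^2)
\]
on $\E^4$ has square discriminant. So there are exactly $|\mathrm O_4^+(Q)|=2Q^2(Q^2-1)^2$ isometries from $(\E^4,\phi)$ to $(M_2(\E),\det)$.

On $\F_q^4$, the form $\phi$ takes values in $\mu\langle1,z\rangle_{\F_q}$. The coefficient of $\mu z$ is $t_3^2-\nu t_4^2$, so $\phi=0$ forces $t_3=t_4=0$, and then $t_1=t_2=0$. Hence each isometry maps $\F_q^4$ onto an abstract core $D$. The image $(e_1,\dots,e_4)$ of the standard basis determines the isometry, and also $\mu,z,z'$.

We bound the number of such bases of a given $D$. The forms $\ell\circ\det|_D$, for $\ell\in\mathrm{Hom}_{\F_q}(\E,\F_q)$, are diagonal in this basis. The elements $\mu,\mu z,\mu z'$ are pairwise independent vectors in a plane. So the radicals of these forms, apart from $0$ and $D$, are exactly $\langle e_1,e_2\rangle$, $\langle e_3\rangle$ and $\langle e_4\rangle$. These subspaces depend only on $D$. This leaves at most $q^2$ choices for $e_1$ and $2q$ for $e_3$. Then $e_2$ is determined up to sign, being orthogonal to $e_1$ with $\det e_2=-\nu\det e_1$. So is $e_4$, since $\det e_4\equiv-\nu\det e_3\not\equiv0$ modulo $\F_q\det e_1$. Thus $D$ arises at most $8q^3$ times, and
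\[
c_3(q)\ge\frac{(Q-1)(q^2-1)\,q(q-2)\,Q^2(Q^2-1)^2}{8q^3}\ge\frac{q^{22}}9.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Dickson's spread set, consisting of the matrices $\left(\begin{smallmatrix}a&\nu b^p\\b&a\end{smallmatrix}\right)$ with $\nu$ a fixed nonsquare, shows that $T(q_0)\ge1$. Put $Q=q_0^{3^j}$. Lemmas \ref{lem:lift} and \ref{lem:cores} give $T(q^3)\ge(q^3/q)^{11}T(q)/9$ at each step, so
\[
T(Q)\ge9^{-j}(Q/q_0)^{11}\ge\frac{Q^{11}}{q_0^{11}(\log_pQ)^2}.
\]
A spread set in $M_2(\F_Q)$ has right nucleus $\F_Q$, unless it defines a field, in which case it is $\F_Q$-linear. So, for the spread sets counted by $T(Q)$, isotopy coincides with equivalence. Each equivalence class has at most
\[
\frac{|\mathrm{GL}_2(Q)|^2}{Q-1}\,\log_pQ<Q^7\log_pQ
\]
members. Dividing, and using $M=Q^2$, gives the bound.
\end{proof}

\end{document}
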